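\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,esint}

\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill\rule{.5em}{.5em}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{Div}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{Divergence-free positive symmetric tensors\\ and a count of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D. Serre bounded the integral of $(\det A)^{\frac1{d-1}}$ for a field $A$ of positive semi-definite $d\times d$ matrices whose divergence is under control, over a torus and over a bounded domain. We give an elementary proof of both inequalities, with their sharp constants. No transport problem and no differential equation is solved. The convex potential needed in the argument is obtained from an exponential sum with prescribed zeros, which exists because a linear system has more unknowns than equations.
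\end{abstract}

\paragraph{Notations.}
Throughout, $d\ge2$ and $d'=\frac d{d-1}$. We write ${\bf Sym}_d$ for the real symmetric $d\times d$ matrices, ${\bf Sym}_d^+$ for the positive semi-definite ones and ${\bf SPD}_d$ for the positive definite ones. We set
$$F(S):=(\det S)^{\frac1{d-1}}\quad\hbox{if }S\in{\bf Sym}_d^+,\qquad F(S):=0\quad\hbox{otherwise},$$
so that $F$ is continuous over ${\bf Sym}_d$. The divergence of a matrix field is taken row by row, $(\Div A)_i=\sum_j\partial_ja_{ij}$. The total mass of a vector-valued measure, for the Euclidean norm, is $\|\cdot\|_{\mathcal M}$. Volumes and areas are denoted by $|\cdot|$, mean values by $\fint$, and $\eta_\delta$ is a standard non-negative mollifier.

The open ball of radius $r$ about the origin is $B_r$ in $\R^d$, and $D_r$ in $\C^d\simeq\R^{2d}$. We have
$$|S^{d-1}|=d\,|B_1|,\qquad|D_r|=\frac{\pi^dr^{2d}}{d!}\,,\qquad|\partial D_r|=\frac{2d}r\,|D_r|.$$
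Points of $\C^d$ are written $z=x+iy$, and a real matrix acts on $\C^d$ complex-linearly. An entire function {\em vanishes to order $m$} at a point if its complex derivatives of order less than $m$ are zero there.

\section{Motivations}

We use the terminology of \cite{Ser}.
\begin{defin}
A {\em positive tensor} is a locally integrable field $A$ with values in ${\bf Sym}_d^+$. It is called a {\em DPT} (divergence-free positive symmetric tensor) if moreover $\Div A=0$.
\end{defin}
For a positive tensor, $(\det A)^{\frac1d}$ is locally integrable, being bounded by $\frac1d\Tr A$. The main result of \cite{Ser} is that a control of $\Div A$ raises the exponent to $\frac1{d-1}$\,, with sharp estimates. It has a periodic form and a form in bounded domains (Theorems 2.1 and 2.3 there). The estimates of that paper for the Euler and kinetic equations are derived from it.

\subsection{What do the known proofs require?}

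Serre integrates $A$ against the Hessian of a convex solution of the Monge--Amp\`ere equation $\det\nabla^2\psi=F(A)$. In a convex domain, $\psi$ is supplied by Brenier's theorem and the regularity theory of optimal transport. Over a torus, it is supplied by an existence theorem of Y.~Y.~Li. The statements are refined in \cite{Ser2}, and are extended to other cones of matrices in \cite{GRS}, again through fully nonlinear elliptic equations. In arguments of this kind the regularity theory can be avoided, as in \cite{CNV}. One then needs, besides Brenier's theorem, the second differentiability of convex functions and the validity almost everywhere of the Monge--Amp\`ere equation.

A lighter proof, for smooth tensors over smooth bounded domains, is due to D. Pham \cite{Pham}. It follows the Alexandrov--Bakelman--Pucci method of Cabr\'e and Brendle (see \cite{Bre}). This method rests on existence and regularity for a linear elliptic boundary-value problem, and on the area formula over a contact set.

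In each case the final calculation is short, and most of the work lies in the theorem that delivers the potential.

\subsection{Counting instead of solving}

We shall build the potential by hand. We add $d$ imaginary variables and fill the strip $\R^d+i(0,1)^d$, above the set where $\det A>0$, with small ellipsoids shaped by $A$. Linear algebra gives an exponential sum $P$ that vanishes to a high order at each center. Such a zero forces $\log|P|$ to have a large Laplacian in its ellipsoid. The potential is the mean of a regularized $\log|P|$ over the imaginary variables, and its slope is bounded by the largest frequency in $P$.

This one construction serves for both the bounded and the periodic cases. Apart from calculus and standard convergence theorems, the paper uses two facts: an open set can be almost filled with disjoint balls, and a convex function is differentiable almost everywhere.

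The ingredients are borrowed from other subjects. Choosing a polynomial by a count of dimensions is the {\em polynomial method}, made popular in incidence problems by Dvir \cite{Dvir}; high multiplicities are used to improve constants in \cite{DKSS,YZ}. The argument closest in spirit to ours is Guth's proof \cite{Guth} of the endpoint multilinear Kakeya inequality. It has the same exponent $\frac1{d-1}$\,, and it uses a real polynomial whose zero set is large, in a directional sense, within each of many cubes. That polynomial is found by algebraic topology, and the constant is not sharp. Our Lemma \ref{l:Lelong} is a smoothed form of Lelong's classical inequality \cite{Lel}, and our potential is a smoothed Ronkin function, whose convexity is well known \cite{PR}; we reprove what we need. In complex geometry, it is a familiar idea that singular potentials can be produced either by a Monge--Amp\`ere equation or by counting sections \cite{Dem}, and that multiplicities are related to packings by balls \cite{MP}. What seems to be new is that these tools combine to give Serre's inequalities, with no loss in the constants.

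\bigskip

The results are stated in Section \ref{s:stat}. The construction is carried out in Section \ref{s:key}. The theorems are deduced from it in Sections \ref{s:bdd} and \ref{s:per}.

\section{General statements}\label{s:stat}

\subsection{Periodic case}

The first statement is Theorem 2.1 of \cite{Ser}.
\begin{thm}\label{th:per}
Let $\Gamma$ be a lattice of $\R^d$ and $A$ be a $\Gamma$-periodic DPT. Then $(\det A)^{\frac1{d-1}}$ is integrable over $\R^d/\Gamma$, and
\begin{equation}\label{eq:per}
\fint_{\R^d/\Gamma}(\det A)^{\frac1{d-1}}dx\le\left(\det\fint_{\R^d/\Gamma}A\,dx\right)^{\frac1{d-1}}.
\end{equation}
\end{thm}

\subsection{Bounded domain}

Let $\Omega$ be a bounded open set with Lipschitz boundary, for instance a convex one. Let $A\in L^1(\Omega)$ be such that $\Div A$ is a bounded measure over $\Omega$. One says that $A$ has an {\em integrable normal trace} if there is a field $A\vec n\in L^1(\partial\Omega)$ for which Green's formula holds:
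\begin{equation}\label{eq:Green}
\int_\Omega A\nabla w\,dx+\int_\Omega w\,d(\Div A)=\int_{\partial\Omega}w\,A\vec n\,ds,\qquad\forall w\in C_c^\infty(\R^d).
\end{equation}

\begin{thm}\label{th:bdd}
Let $A\in L^1(\Omega)$ be a positive tensor whose divergence is a bounded measure and whose normal trace is integrable. Then
\begin{equation}\label{eq:bdd}
\int_\Omega(\det A)^{\frac1{d-1}}dx\le\frac1{d|S^{d-1}|^{\frac1{d-1}}}\left(\|A\vec n\|_{L^1(\partial\Omega)}+\|\Div A\|_{{\mathcal M}(\Omega)}\right)^{\frac d{d-1}}.
\end{equation}
\end{thm}

This contains both assertions of Theorem 2.3 of \cite{Ser}, where in addition $\Omega$ is convex and $A$ is of class $L^{d'}$. We deduce it from the version over the whole space, which is also due to Serre \cite{Ser,Ser2}.

\begin{thm}\label{th:Rd}
Let $A\in L^1(\R^d)$ be a positive tensor whose divergence is a bounded measure. Then
\begin{equation}\label{eq:Rd}
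\int_{\R^d}(\det A)^{\frac1{d-1}}dx\le\frac1{d|S^{d-1}|^{\frac1{d-1}}}\,\|\Div A\|_{\mathcal M}^{\frac d{d-1}}.
\end{equation}
\end{thm}

The qualitative Theorems 2.2 and 2.4 of \cite{Ser} follow at once.
\begin{cor}
Let $A$ be a positive tensor over an open set $U$, whose divergence is locally a bounded measure. Then $(\det A)^{\frac1{d-1}}\in L^1_{\rm loc}(U)$.
\end{cor}
\bepr Apply (\ref{eq:Rd}) to $\chi A$, where $0\le\chi\in C_c^\infty(U)$. \enpr

\bigskip

The tensor $A\equiv I_d$ gives an equality in (\ref{eq:per}), and in (\ref{eq:bdd}) when $\Omega$ is a ball. The description of the equality cases is the subject of separate propositions in \cite{Ser}, which we do not revisit.

\subsection{Testing against convex functions}

All the statements above come from one inequality, in which the divergence does not appear. Let $\mathcal K$ be the set of smooth convex functions $\psi:\R^d\to\R$ such that $|\nabla\psi|\le1$.

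\begin{prop}\label{p:key}
Let $A:\R^d\to{\bf Sym}_d^+$ be continuous and compactly supported. Then
\begin{equation}\label{eq:key}
d\,|B_1|^{\frac1d}\left(\int_{\R^d}F(A)\,dx\right)^{\frac1{d'}}\le\sup_{\psi\in\mathcal K}\int_{\R^d}\Tr(A\nabla^2\psi)\,dx.
\end{equation}
\end{prop}

\section{Exponential sums}\label{s:key}

\subsection{The effect of a multiple zero}

In this paragraph, $\Delta$ is the Laplacian of $\R^{2d}$.

\begin{lemma}\label{l:Lelong}
Let $P\not\equiv0$ be an entire function over $\C^d$, and set $u_\epsilon:=\frac12\log(\epsilon+|P|^2)$ for $\epsilon>0$. Then $\Delta u_\epsilon\ge0$. If $P$ vanishes to order $m$ at the origin, then for every $r>0$,
$$\liminf_{\epsilon\to0}\fint_{D_r}\Delta u_\epsilon\ge\frac{2dm}{r^2}\,.$$
\end{lemma}

\bepr From $\Delta=4\sum_j\partial_{z_j}\partial_{\bar z_j}$ we get
\begin{equation}\label{eq:Lap}
\Delta u_\epsilon=\frac{2\epsilon\sum_j|\partial_{z_j}P|^2}{(\epsilon+|P|^2)^2}\ge0.
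\end{equation}
For $w\in\partial D_1$ and $t>0$, define
$$\phi_\epsilon(w,t):=t\,\frac\partial{\partial t}\fint_0^{2\pi}u_\epsilon(te^{i\theta}w)\,d\theta.$$
The divergence theorem, and the invariance of the sphere under $w\mapsto e^{i\theta}w$, give
\begin{equation}\label{eq:flux}
\fint_{D_r}\Delta u_\epsilon=\frac{2d}r\fint_{\partial D_r}\partial_ru_\epsilon=\frac{2d}{r^2}\fint_{\partial D_1}\phi_\epsilon(w,r)\,ds(w).
\end{equation}
By the divergence theorem in the plane, $2\pi\phi_\epsilon(w,t)$ is the integral over the disk $|\zeta|<t$ of the Laplacian of $\zeta\mapsto u_\epsilon(\zeta w)$. This Laplacian is non-negative, by (\ref{eq:Lap}) in one variable. Hence $\phi_\epsilon$ is non-negative, and non-decreasing in $t$.

Let $\ell\ge m$ be the degree of the first non-zero homogeneous term in the Taylor series of $P$. For almost every $w$, this term does not vanish at $w$, so that $P(\zeta w)=\zeta^\ell g(\zeta)$ with $g(0)\ne0$. Choose $t<r$ such that $g$ has no zero in $|\zeta|\le t$. Near the circle $|\zeta|=t$, the function $u_\epsilon(\zeta w)$ tends in $C^1$ to $\ell\log|\zeta|+\log|g(\zeta)|$. The last term is harmonic in the disk, and therefore $\phi_\epsilon(w,t)\to\ell$. Thus $\liminf_\epsilon\phi_\epsilon(w,r)\ge m$ for almost every $w$, and we conclude by Fatou's Lemma in (\ref{eq:flux}). \enpr

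\subsection{Proof of Proposition \protect\ref{p:key}}

We may assume that $\int F(A)\,dx>0$. Denote by $\Sigma$ the strip $\R^d+i(0,1)^d$.

\paragraph{Packing.}
We claim that there are finitely many disjoint ellipsoids
$$E_j=z_j+S_j^{1/2}D_{r_j}\subset\Sigma,\qquad S_j\in{\bf SPD}_d,$$
such that $A(x)\ge S_j$ whenever $x+iy\in E_j$, and such that the number
$$V:=\sum_jF(S_j)\,|E_j|$$
is as close as we wish to $\int F(A)\,dx$.

Given $\delta>0$, take a grid of open cubes $Q\subset\R^d$, with centers $x_Q$, so fine that $A(x)-A(x_Q)$ has operator norm at most $\delta$ over $Q$. Then $A\ge S_Q:=A(x_Q)-\delta I_d$ over $Q$. Keep only the cubes for which $S_Q\in{\bf SPD}_d$. They lie in the support of $A$, and $F(S_Q)=0$ for the other ones. By uniform continuity, $\sum_QF(S_Q)|Q|$ tends to $\int F(A)\,dx$ as $\delta\to0$. Next, a bounded open set can be filled by finitely many disjoint balls, up to an arbitrarily small volume (Vitali; see \cite{EG}, Section 1.5). Do so for each set $S_Q^{-1/2}(Q+i(0,1)^d)$, and map the balls back by $S_Q^{1/2}$. This proves the claim.

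\paragraph{Counting.}
Fix a radius $R$ such that $|B_R|>V$. For a large parameter $\lambda$, set
$$m_j:=\left\lceil\pi\lambda\,r_j^2F(S_j)\right\rceil.$$
We look for a sum
$$P(z)=\sum_{k\in\Z^d,\ |k|\le\lambda R}c_k\,e^{2\pi k\cdot z},\qquad c_k\in\C,$$
that vanishes to order $m_j$ at $z_j$ for every $j$. This is a homogeneous linear system in the $c_k$'s. Since $S_j^{1/2}$ acts on both $x$ and $y$, we have $|E_j|=|D_{r_j}|\det S_j$. Using also $F(S)^d=F(S)\det S$, we see that the number of equations at $z_j$ is
$$\binom{m_j+d-1}d\sim\frac{m_j^d}{d!}\sim\lambda^d\,\frac{\pi^dr_j^{2d}}{d!}\,F(S_j)^d=\lambda^dF(S_j)\,|E_j|\qquad(\lambda\to+\infty).$$
The total number of equations is thus equivalent to $\lambda^dV$, while the number of unknowns is equivalent to $\lambda^d|B_R|$. We fix $\lambda$ so large that the unknowns outnumber the equations, and we pick a non-trivial solution. The exponentials being linearly independent, $P\not\equiv0$.

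\paragraph{Averaging.}
With $u_\epsilon=\frac12\log(\epsilon+|P|^2)$, define
$$\psi_\epsilon(x):=\frac1{2\pi\lambda R}\int_{(0,1)^d}u_\epsilon(x+iy)\,dy,\qquad H_\epsilon:=\nabla_x^2u_\epsilon+\nabla_y^2u_\epsilon\in{\bf Sym}_d.$$
For $z\in\C^d$ and $S\in{\bf SPD}_d$, the Laplacian of $w\mapsto u_\epsilon(z+S^{1/2}w)$ is $\Tr(SH_\epsilon)$, evaluated at $z+S^{1/2}w$. We apply Lemma \ref{l:Lelong} to the entire function $w\mapsto P(z+S^{1/2}w)$. Its first part shows that $\Tr(SH_\epsilon)\ge0$ for every such $S$, which means that $H_\epsilon\in{\bf Sym}_d^+$ everywhere. Its second part, with $(z,S)=(z_j,S_j)$, gives
\begin{equation}\label{eq:Ej}
\liminf_{\epsilon\to0}\int_{E_j}\Tr(S_jH_\epsilon)\ge\frac{2dm_j}{r_j^2}\,|E_j|\ge2\pi\lambda d\,F(S_j)\,|E_j|.
\end{equation}

Because $u_\epsilon$ is $\Z^d$-periodic in $y$, the term $\nabla_y^2u_\epsilon$ has zero mean, whence
$$\nabla^2\psi_\epsilon(x)=\frac1{2\pi\lambda R}\int_{(0,1)^d}H_\epsilon(x+iy)\,dy.$$
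In particular, the smooth function $\psi_\epsilon$ is convex. The bound $|P(z)|\le e^{2\pi\lambda R|x|}\sum_k|c_k|$ yields $\psi_\epsilon(x)\le|x|+{\rm cst}$. The tangent planes of $\psi_\epsilon$ lie below its graph, so their slopes are at most $1$. Therefore $\psi_\epsilon\in\mathcal K$.

Finally, $\Tr(AH_\epsilon)$ is non-negative over $\Sigma$, and is at least $\Tr(S_jH_\epsilon)$ over $E_j$. Hence
$$\int_{\R^d}\Tr(A\nabla^2\psi_\epsilon)\,dx=\frac1{2\pi\lambda R}\int_\Sigma\Tr(AH_\epsilon)\ge\frac1{2\pi\lambda R}\sum_j\int_{E_j}\Tr(S_jH_\epsilon).$$
By (\ref{eq:Ej}), the supremum in (\ref{eq:key}) is at least $dV/R$. Letting $R$ decrease to $(V/|B_1|)^{1/d}$, we find that it is at least $d\,|B_1|^{1/d}V^{1/d'}$. It remains to let $V$ tend to $\int F(A)\,dx$. \enpr

\section{Bounded domain: proofs}\label{s:bdd}

\subsection{Proof of Theorem \protect\ref{th:Rd}}

If $A$ is smooth and compactly supported, then for every $\psi\in\mathcal K$,
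$$\int_{\R^d}\Tr(A\nabla^2\psi)\,dx=-\int_{\R^d}(\Div A)\cdot\nabla\psi\,dx\le\|\Div A\|_{\mathcal M}.$$
Since $(d\,|B_1|^{1/d})^{d'}=d\,|S^{d-1}|^{\frac1{d-1}}$, the inequality (\ref{eq:Rd}) follows from (\ref{eq:key}).

In general, take $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$ and $\chi(0)=1$, and set $A_\delta(x):=\chi(\delta x)\,(\eta_\delta*A)(x)$. These positive tensors are smooth and compactly supported, and
$$\|\Div A_\delta\|_{\mathcal M}\le\|\Div A\|_{\mathcal M}+\delta\,\|\nabla\chi\|_{L^\infty}\|A\|_{L^1}.$$
They converge to $A$ almost everywhere along a sequence $\delta\to0$. Fatou's Lemma gives (\ref{eq:Rd}) for $A$. \enpr

\subsection{Proof of Theorem \protect\ref{th:bdd}}

Extend $A$ by zero outside $\Omega$. Formula (\ref{eq:Green}) says that the divergence of the extension is the sum of the measure $\Div A$, carried by $\Omega$, and of $-A\vec n\,ds$, carried by $\partial\Omega$. Its mass is $\|\Div A\|_{{\mathcal M}(\Omega)}+\|A\vec n\|_{L^1(\partial\Omega)}$, so that (\ref{eq:Rd}) becomes (\ref{eq:bdd}). \enpr

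\section{Periodic tensors: proof of Theorem \protect\ref{th:per}}\label{s:per}

\paragraph{Reduction.}
Let $\bar A$ be the mean of $A$. The tensor $\delta I_d+\eta_\delta*A$ is a smooth periodic DPT with mean $\delta I_d+\bar A$. By Fatou's Lemma, it is enough to prove (\ref{eq:per}) for it. We thus assume that $A$ is smooth and $\bar A\in{\bf SPD}_d$.

With $L=\bar A^{-1/2}$, the positive tensor $LA(L^{-1}x)L$ is $L\Gamma$-periodic, and its divergence is $L(\Div A)(L^{-1}x)=0$. This substitution multiplies both sides of (\ref{eq:per}) by $(\det L)^{\frac2{d-1}}$. We may therefore suppose that $\bar A=I_d$, and we have to show that
$$\mu:=\fint_{\R^d/\Gamma}F(A)\,dx\le1.$$

\paragraph{The proof.}
Fix $0\le\chi\in C_c^\infty(\R^d)$. For $n\ge1$, the tensor $\chi(x)A(nx)$ has divergence $A(nx)\nabla\chi$. By Proposition \ref{p:key} and an integration by parts, there is a $\psi_n\in\mathcal K$, normalized by $\psi_n(0)=0$, such that
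\begin{equation}\label{eq:osc}
d\,|B_1|^{\frac1d}\left(\int_{\R^d}\chi^{d'}F(A(nx))\,dx\right)^{\frac1{d'}}\le\frac1n-\int_{\R^d}(A(nx)\nabla\chi)\cdot\nabla\psi_n\,dx.
\end{equation}
By Ascoli's theorem, a subsequence of $\psi_n$ converges locally uniformly to a convex, $1$-Lipschitz function $\psi$. Every cluster point of $\nabla\psi_n(x)$ is a subgradient of $\psi$ at $x$. Hence $\nabla\psi_n\to\nabla\psi$ wherever $\psi$ is differentiable, that is almost everywhere, and then in $L^1_{\rm loc}$ by dominated convergence.

On the other hand, periodicity implies that $A(nx)\rightharpoonup I_d$ and $F(A(nx))\rightharpoonup\mu$ in $L^\infty$ weak-star. We can thus pass to the limit in (\ref{eq:osc}):
$$d\,|B_1|^{\frac1d}\,\mu^{\frac1{d'}}\,\|\chi\|_{L^{d'}}\le-\int_{\R^d}\nabla\chi\cdot\nabla\psi\,dx\le\|\nabla\chi\|_{L^1}.$$
Choose $\chi=\eta_\delta*{\bf1}_{B_1}$. The right-hand side is at most $|S^{d-1}|=d\,|B_1|$, while the left-hand side tends to $d\,|B_1|\,\mu^{1/d'}$ as $\delta\to0$. This gives $\mu\le1$. \enpr

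\end{document}
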